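\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}

\begin{document}

\title{Homogeneous solutions of stationary Navier-Stokes equations with two
singularities on the unit sphere. A short proof of the existence and
non-existence of swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li and Yan proved existence and non-existence results for
$(-1)$-homogeneous axisymmetric Navier-Stokes flows with swirl, near the
no-swirl flows that are singular on the axis. We give a short proof of their
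main theorem. A single contraction, in a space of exponentially decaying
functions, covers all ranges of the parameters. One convergence assertion in
the original statement is false for some parameters unless a weight is
inserted. We prove it as printed exactly where it is true, and with the weight
elsewhere.
\end{abstract}

\section{Introduction}

This paper concerns the stationary Navier-Stokes system in three dimensions,
\begin{equation}\label{NS}
 -\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0 .
\end{equation}
A pair $(u,p)$ is called $(-1)$-homogeneous when $u$ and $p$ are homogeneous
of degrees $-1$ and $-2$. We identify it with its restriction to $\Sp$. Let
$(r,\theta,\phi)$ be spherical coordinates, with $\theta=0$ at the north pole
$N$ and $\theta=\pi$ at the south pole $S$, and write
$u=u_re_r+u_\theta e_\theta+u_\phi e_\phi$. Axisymmetry means that the three
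components do not depend on $\phi$. The component $u_\phi$ is the swirl.

The classical examples are the no-swirl jets of Landau \cite{Landau}. Tian and
Xin \cite{TX} showed that no other nonzero axisymmetric example is regular away
from the origin, and \v{S}ver\'ak removed the symmetry assumption.

\begin{known}[\cite{Sverak}]
A $(-1)$-homogeneous solution of \eqref{NS} of class
$C^2(\R^3\setminus\{0\})$ either vanishes or is one of Landau's jets.
\end{known}

Li, Li and Yan \cite{LLY1,LLY2,LLY3} studied what happens when singularities
are allowed at the poles; see also the survey \cite{LY}. We work in their
setting: from now on, a \emph{solution} is a $(-1)$-homogeneous axisymmetric
solution of \eqref{NS} that is smooth on $\Sp\setminus\{N,S\}$, and
$\|\cdot\|_\infty$ is the supremum over this set.

For $c=(c_1,c_2,c_3)$ with $c_1,c_2\ge-1$, put
\[
 \alpha_1=\sqrt{1+c_1},\qquad \alpha_2=\sqrt{1+c_2},\qquad
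 \bar c_3=-\tfrac12(\alpha_1+\alpha_2)(\alpha_1+\alpha_2+2).
\]
By \cite{LLY2} (see Theorem \ref{thmC} below), the no-swirl solutions form a
family $u^{c,\gamma}$ indexed by
\[
 I=\{(c,\gamma)\mid c\in J,\ \gamma^-(c)\le\gamma\le\gamma^+(c)\},\qquad
 J=\{c\mid c_1,c_2\ge-1,\ c_3\ge\bar c_3\},
\]
for certain continuous functions $\gamma^\pm$. Divide $J$ into
$J_1,\dots,J_4$, where $c_3>\bar c_3$, and $J_5,\dots,J_8$, where
$c_3=\bar c_3$. In each group the four sets are, in order, those on which
neither of $c_1,c_2$, only $c_1$, only $c_2$, or both are equal to $-1$. For
$k\le4$ let
\begin{align*}
 I_{k,1}&=\{(c,\gamma)\mid c\in J_k,\ \gamma^-(c)<\gamma<\gamma^+(c)\},\\
 I_{k,2}&=\{(c,\gamma^+(c))\mid c\in J_k,\ c_1<-\tfrac34\},\qquad
 I_{k,3}=\{(c,\gamma^-(c))\mid c\in J_k,\ c_2<-\tfrac34\}.
\end{align*}
For $k\ge5$ and $l=1,2,3$ let
$I_{k,l}=\{(c,\gamma^+(c))\mid c\in J_k,\ c_1,c_2<-\frac34\}$. The two
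directions in which we deform $u^{c,\gamma}$ are
\[
 v^1_{c,\gamma}=-\frac{e_\phi}{\sin\theta}\int_{\pi/2}^{\theta}
 \exp\Big(\int_{\pi/2}^{s}u^{c,\gamma}_\theta\Big)\sin s\,ds,\qquad
 v^2_{c,\gamma}=\frac{e_\phi}{\sin\theta}.
\]

\begin{thm}\label{main}
{\rm(i)} Let $K$ be a compact subset of one of the sets $I_{k,l}$. There are
constants $\delta,\kappa,C>0$ and a map
$(u,p)\in C^\infty\big(K\times B_\delta(0)\times(\Sp\setminus\{N,S\})\big)$
with the following properties. For $(c,\gamma)\in K$ and
$\beta=(\beta_1,\beta_2)\in B_\delta(0)$, the pair $(u,p)(c,\gamma,\beta;\cdot)$
is a solution, its swirl is nonzero if $\beta\ne0$, and
\begin{equation}\label{est}
\begin{split}
 \sin\theta\,|u_\theta-u^{c,\gamma}_\theta|
 +\sin^2\theta\,|u_r-u^{c,\gamma}_r|&\le C|\beta|^2\sin^\kappa\theta,\\
 |u_\phi e_\phi-\beta_1v^1_{c,\gamma}-\beta_2v^2_{c,\gamma}|
 &\le C|\beta|^3|v^1_{c,\gamma}| .
\end{split}
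\end{equation}
In particular $u=u^{c,\gamma}$ and $\partial_{\beta_i}u=v^i_{c,\gamma}$ at
$\beta=0$. If $k\le4$ and $l=1$, then also
\begin{equation}\label{conv}
 \|\sin\theta\,(u(c,\gamma,\beta)-u^{c,\gamma})\|_\infty\to0
 \quad\text{as }\beta\to0 .
\end{equation}

{\rm(ii)} Let $(c,\gamma)\in I$ lie in none of the sets $I_{k,l}$, and let
$u^i$ be solutions with $\|\sin\theta\,(u^i-u^{c,\gamma})\|_\infty\to0$. Then
for large $i$,
\[
 u^i=u^{c^i,\gamma^i}+\frac{C_i}{\sin\theta}\,e_\phi,\qquad\text{where }
 (c^i,\gamma^i)\to(c,\gamma)\text{ and }C_i\to0 .
\]
If $\sin\theta\,u^{c,\gamma}_\theta$ has a limit greater than $3$ at $S$ or
less than $-3$ at $N$, it is enough to assume
$\|\sin\theta\,(u^i_\theta-u^{c,\gamma}_\theta)\|_\infty\to0$ and
$u^i_\phi|_{\theta=\pi/2}\to0$.
\end{thm}

Each $I_{k,l}$ is a smooth manifold, and smoothness on $K$ means smoothness on
a neighborhood of $K$ in $I_{k,l}$.

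Theorem \ref{main} contains the main theorem of \cite{LLY3} (Theorem 1.1
there), with one necessary correction. In \cite{LLY3}, \eqref{conv} is asserted
on every $I_{k,l}$. Proposition \ref{sharp} shows that, except when $k\le4$ and
$l=1$, no smooth family of solutions with the prescribed derivative in $\beta$
satisfies it. What the argument of \cite{LLY3} establishes is convergence in
weighted norms, and we recover those weights (Remark \ref{weights}). Part (ii)
is stated in \cite{LLY3} under the additional assumption that $c_1>-\frac34$ or
$c_2>-\frac34$. We do not treat the auxiliary local uniqueness statements of
that paper, which are not part of its main theorem.

The only earlier proof we know is the original one. It uses the implicit
function theorem in three pairs of weighted spaces, two of them with
logarithmic weights, and finds the kernel of the linearized operator and a
complement in each case. It also relies on the asymptotic expansions of
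\cite{LLY1} and the parameter estimates of \cite{LLY2}. Our proof rests on the
following observation. In the variable $t$ given by $\cos\theta=\tanh t$, the
term through which the swirl acts on $u_\theta$ decays exponentially. The
correction to $\sin\theta\,u_\theta$ can therefore be sought among
exponentially decaying functions, even when $\sin\theta\,u_\theta^{c,\gamma}$
approaches its limit as slowly as $1/t$. The space need not contain any kernel,
so we are free to choose the rate of decay. For all but two rates, one formula
solves the linear problem. From \cite{LLY1,LLY2,LLY3} we use only the reduction
to ordinary differential equations and the classification that defines
$u^{c,\gamma}$.

Several ingredients are borrowed. The Riccati equation goes back to Slezkin
\cite{Slezkin}, and its hypergeometric solutions to Yatseyev \cite{Yat}; see
also \cite{LY}. Serrin \cite{Serrin} solved a Riccati equation coupled to the
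swirl by iteration, and Wang, Xie and Zhang \cite{WXZ} use a related fixed
point argument in a half-space. The second order form of the coupling in
\eqref{sys} is known, in the variable $\cos\theta$, from work on conical
vortices \cite{Sozou,SH}. Choosing the limits of integration according to a
decay rate is the Lyapunov--Perron method. Adjusting $c_3$ to meet a
solvability condition is taken from \cite{LLY3}, where it is done for $k\ge5$;
we do it for all parameters.

Section \ref{sec2} rewrites the equations and collects what we need about
$u^{c,\gamma}$. Section \ref{sec3} constructs the solutions with swirl. Section
\ref{sec4} contains the non-existence results and ends with the proof of
Theorem \ref{main}.

\section{Preliminary}\label{sec2}

Set
\[
 x=\cos\theta=\tanh t,\qquad \rho=1-x^2=\sin^2\theta,\qquad
 U=u_\theta\sin\theta,\qquad \Gamma=u_\phi\sin\theta .
\]
A prime denotes $d/dx$, and a dot denotes $d/dt=\rho\,d/dx$. Arguments of
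functions are values of $t$ unless we say otherwise. Thus $+\infty$ is the
north pole, and $e^{-|t|}\le\sin\theta\le2e^{-|t|}$. Let
\[
 F[U]=\rho U'+2xU+\tfrac12U^2,\qquad P_c=c_1(1-x)+c_2(1+x)+c_3\rho .
\]
Here are the two results that we quote.

\begin{known}[{\cite[Section 2]{LLY1}}]\label{thmB}
A smooth $(-1)$-homogeneous axisymmetric pair $(u,p)$ on $\Sp\setminus\{N,S\}$
is a solution if and only if
\[
 u_r=U',\qquad -2p=(\rho U'')'+UU''+(U')^2+(U^2+\Gamma^2)/\rho,
\]
and
\begin{equation}\label{ode}
 F[U]'''=-(\Gamma^2)'/\rho,\qquad \rho\Gamma''+U\Gamma'=0,\qquad -1<x<1 .
\end{equation}
\end{known}

\begin{known}[{\cite[Theorems 1.1--1.3]{LLY2}}]\label{thmC}
The equation $F[U]=P_c$ has a solution on $-1<x<1$ with $U(0)=\gamma$ if and
only if $(c,\gamma)\in I$. This solution,
$U^{c,\gamma}=u_\theta^{c,\gamma}\sin\theta$, extends continuously to $x=\pm1$.
One has $\gamma^-(c)=\gamma^+(c)$ exactly when $c_3=\bar c_3$. The function
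$h=2x+U^{c,\gamma}$ has the limits
\[
 h(-\infty)=\begin{cases}2\alpha_1,&\gamma=\gamma^+(c),\\
 -2\alpha_1,&\text{otherwise},\end{cases}\qquad
 h(+\infty)=\begin{cases}-2\alpha_2,&\gamma=\gamma^-(c),\\
 2\alpha_2,&\text{otherwise}.\end{cases}
\]
\end{known}

We write $q=(c,\gamma)$, and $h_q$ for $h$ when the parameter matters. Since
$2\alpha_j<1$ means $c_j<-\frac34$, Theorem \ref{thmC} gives
\begin{equation}\label{range}
 \bigcup_{k,l}I_{k,l}=\{q\in I\mid h_q(-\infty)<1\text{ and }h_q(+\infty)>-1\}.
\end{equation}
Put $H(t)=\int_0^th$ and $V(t)=\int_0^te^{-H}$. A change of variables shows that
$v^1_{c,\gamma}=Ve_\phi/\sin\theta$. The \emph{reflection}
$(U,\Gamma)(t)\mapsto(-U(-t),\Gamma(-t))$ preserves \eqref{ode}. It exchanges
the poles, exchanges $c_1$ with $c_2$, and exchanges $\gamma^+$ with
$-\gamma^-$.

For every smooth function $m$ we have $\rho^2(\rho m)'''=\dddot m-4\dot m$.
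Indeed, both sides are monic third order operators in $d/dt$, and both
annihilate $1$ and $e^{\pm2t}$, because $\rho e^{\pm2t}=(1\pm x)^2$. Fix any
$q\in I$ and write $U=U^{c,\gamma}+g$, so that
$F[U]-P_c=\dot g+hg+\frac12g^2$. By the identity just proved, the first
equation of \eqref{ode} can be integrated once. Thus \eqref{ode} holds if and
only if there are a function $m$ and a constant $\lambda$ such that
\begin{equation}\label{sys}
 \dot g+hg+\tfrac12g^2=\rho\,(m+\lambda),\qquad
 4m-\ddot m=\Gamma^2,\qquad
 \ddot\Gamma+(h+g)\dot\Gamma=0 .
\end{equation}

For $\nu\in\R$, let $E_\nu$ be the Banach space of continuous functions on
$\R$ with
\[
 \|f\|_\nu=\sup_t e^{\nu|t|}|f(t)|<\infty .
\]
Multiplication is bounded from $E_\nu\times E_{\nu'}$ to $E_{\nu+\nu'}$, and
$\rho\in E_2$.

The next lemma concerns only the no-swirl solutions. Its last part is known
\cite[Theorems 1.4 and 1.5]{LLY2}, but we include a direct proof.

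\begin{lem}\label{noswirl}
{\rm(i)} If $\gamma>\gamma^-(c)$, then $V(+\infty)\le2/(\gamma-\gamma^-(c))$.
If $\gamma<\gamma^+(c)$, then $|V(-\infty)|\le2/(\gamma^+(c)-\gamma)$.

{\rm(ii)} If $\gamma=\gamma^-(c)$, then $H$ is bounded above on $[0,\infty)$.

{\rm(iii)} Each $I_{k,l}$ is a smooth manifold, and $q\mapsto h_q$ is a smooth
map from it to $E_0$.
\end{lem}

\begin{proof}
(i) The difference $Z=U^{c,\gamma}-U^{c,\gamma^-(c)}$ solves
$\dot Z+hZ=\frac12Z^2$, and is positive since $Z(0)>0$. Hence
$\frac{d}{dt}(e^{-H}/Z)=-\frac12e^{-H}$, which gives $V\le2/Z(0)$. The second
bound follows by reflection.

(ii) Let $\alpha_3=(c_3-\bar c_3)/2\ge0$ and
$U^*=(1+\alpha_1)(1-x)-(1+\alpha_2)(1+x)$. Then $F[U^*]=P_c-2\alpha_3\rho$, and
$U^-=U^*+2\rho y'/y$ satisfies $F[U^-]=P_c$ whenever $y>0$ and
$\rho y''+U^*y'=\alpha_3y$. This hypergeometric equation has the solution
\[
 y=\sum_{n\ge0}y_n\Big(\frac{1-x}2\Big)^n,\qquad y_0=1,\qquad
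 y_{n+1}=\frac{n(n+1+\alpha_1+\alpha_2)+\alpha_3}{(n+1)(n+1+\alpha_2)}\,y_n .
\]
For $-1<x\le1$ the series converges, is at least $1$, and is analytic in
$(x,\alpha_1,\alpha_2,\alpha_3)$. So $h^-=2x+U^-$ is analytic in these
variables, and it equals $-2\alpha_2$ at $x=1$. Consequently
\[
 \int_0^th^-=-2\alpha_2t+A(t),
\]
where $A$, the primitive in $x$ of $(h^-+2\alpha_2)/\rho$ vanishing at $0$, is
analytic in the same variables up to $x=1$. For the solution $U^-$, therefore,
$H$ is bounded above on $[0,\infty)$ and $V(+\infty)=\infty$. By (i),
$U^-=U^{c,\gamma^-(c)}$.

(iii) On each $J_k$ the $\alpha_j$ are smooth functions of the free coordinates
of $c$. Hence so is $\gamma^-=U^-(0)$ and, by reflection, $\gamma^+$. It follows
that $I_{k,l}$ is a smooth manifold. Again by reflection, it suffices to show
that $U^{c,\gamma}$ depends smoothly on $q$ in the Banach algebra $C_b$ of
bounded continuous functions on $[0,\infty)$. This holds for $U^-$ and $A$, so
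we are done if $\gamma=\gamma^-$ on $I_{k,l}$. Otherwise $\gamma>\gamma^-$ on
all of $I_{k,l}$. Then $Y=1/Z$ solves $\dot Y=h^-Y+\frac12$, so
\[
 Y(t)=e^{A(t)}\Big(\frac{e^{-2\alpha_2t}}{\gamma-\gamma^-(c)}
 +\frac12\int_0^te^{-2\alpha_2(t-s)}e^{-A(s)}\,ds\Big).
\]
If $\alpha_2>0$ on $I_{k,l}$, then $e^{-2\alpha_2t}$ depends smoothly on $q$ in
$L^1\cap L^\infty(0,\infty)$. Hence $Y$ depends smoothly on $q$ in $C_b$, and
$\inf Y>0$. If instead $\alpha_2=0$ on $I_{k,l}$, these two properties hold for
$Y/(1+t)$. In both cases $Z=1/Y$ depends smoothly on $q$ in $C_b$.
\end{proof}

\section{Existence of solutions with swirl around
\texorpdfstring{$U^{c,\gamma}$}{U}, when
\texorpdfstring{$(c,\gamma)\in I_{k,l}$}{(c,gamma) is in I(k,l)}}\label{sec3}

Let $M$ be any one of the sets $I_{k,l}$, and let $K\subset M$ be compact. By
\eqref{range} there is $\mu\in(0,1)$ with
\begin{equation}\label{mu}
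 h_q(-\infty)<\mu\quad\text{and}\quad h_q(+\infty)>-\mu
 \qquad\text{for all }q\in K .
\end{equation}
Fix such a $\mu$, put $\sigma=2-2\mu$, and fix $\kappa$ with
$\sigma/2\le\kappa<\sigma$.

\begin{thm}\label{exist}
There are constants $\delta,C>0$ and a neighborhood $M'$ of $K$ in $M$ such
that, for $(q,\beta)\in M'\times B_\delta(0)$, system \eqref{sys} has a
solution on $\R$ which is smooth in $(q,\beta,t)$ and satisfies
\[
 \Gamma(0)=\beta_2,\qquad \dot\Gamma(0)=\beta_1,\qquad
 \|g\|_\kappa+\|\dot g\|_\kappa\le C|\beta|^2 .
\]
\end{thm}

We prepare the proof with two lemmas. The first solves the linear part of the
equation for $g$.

\begin{lem}\label{linear}
There are bounded linear operators $T_q:E_\sigma\to E_\kappa$, depending
smoothly on $q\in M$ in the operator norm, such that for every $f\in E_\sigma$
the function $g=T_qf$ is $C^1$ and $\dot g+h_qg-f$ is a constant multiple of
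$\rho$.
\end{lem}

\begin{proof}
The required property is preserved under convex combinations of operators. By a
partition of unity, it suffices to construct $T_q$ for $q$ near a given
$q_0\in M$. Let $h=h_{q_0}$, and choose $\nu\in(\kappa,\sigma)$ different from
$h(+\infty)$ and $-h(-\infty)$. For each sign, set
\[
 t_\pm=\pm1\quad\text{if }\pm h(\pm\infty)>\nu,\qquad
 t_\pm=\pm\infty\quad\text{if }\pm h(\pm\infty)<\nu .
\]
There are $\eta,C>0$ such that
\begin{equation}\label{kernel}
 e^{H(s)-H(t)}e^{-\nu|s|}\le Ce^{-\nu|t|}e^{-\eta|t-s|}
 \quad\text{if $\pm t\ge0$ and $s$ lies between $t$ and $t_\pm$.}
\end{equation}
Indeed, if $t_+=1$, then $H(t)-H(s)\ge(\nu+\eta)(t-s)-C$ for $1\le s\le t$, and
the range $0\le t\le1$ is trivial. If $t_+=\infty$, then
$H(s)-H(t)\le(\nu-\eta)(s-t)+C$ for $0\le t\le s$. The other sign is symmetric.

Taking $t=0$ in \eqref{kernel}, we see that $\ell(f)=\int_{t_-}^{t_+}e^Hf\,ds$
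is a bounded functional on $E_\nu$. Moreover $\rho\in E_\nu$ and
$\ell(\rho)>0$. For $f\in E_\nu$ define
\[
 (Rf)(t)=\int_{t_\pm}^te^{H(s)-H(t)}
 \Big(f(s)-\frac{\ell(f)}{\ell(\rho)}\,\rho(s)\Big)\,ds .
\]
The two choices of sign give the same function, because $\ell$ annihilates the
expression in parentheses. Using $t_+$ for $t\ge0$ and $t_-$ for $t\le0$, we
find from \eqref{kernel} that $R$ is bounded on $E_\nu$. Clearly $g=Rf$ is $C^1$
and $\dot g+hg-f\in\R\rho$.

Let $D_q$ be the operator of multiplication by $h_q-h$ on $E_\nu$. By Lemma
\ref{noswirl}(iii) it is smooth in $q$, and $D_{q_0}=0$. So
$T_q=(\mathrm{Id}+RD_q)^{-1}R$ is defined and smooth for $q$ near $q_0$. The
function $g=T_qf$ satisfies $g=R(f-(h_q-h)g)$, whence
$\dot g+h_qg-f\in\R\rho$. Since $E_\sigma\subset E_\nu\subset E_\kappa$, the
lemma follows.
\end{proof}

The other two equations in \eqref{sys} can be solved explicitly. Let
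$\mathcal O$ be the open set of all $w\in E_0$ with
$\limsup_{t\to-\infty}w<\mu$ and $\liminf_{t\to+\infty}w>-\mu$. For
$w\in\mathcal O$ and $\beta\in\R^2$ put
\begin{equation}\label{Gm}
\begin{split}
 \Gamma[w,\beta](t)&=\beta_2+\beta_1\int_0^t\exp\Big(-\int_0^sw\Big)\,ds,\\
 m[w,\beta](t)&=\frac14\int_\R e^{-2|t-s|}\,\Gamma[w,\beta](s)^2\,ds .
\end{split}
\end{equation}

\begin{lem}\label{swirl}
The maps $\Gamma:\mathcal O\times\R^2\to E_{-\mu}$ and
$m:\mathcal O\times\R^2\to E_{-2\mu}$ are smooth. They satisfy
$\ddot\Gamma+w\dot\Gamma=0$ and $4m-\ddot m=\Gamma^2$.
\end{lem}

\begin{proof}
Fix $w\in\mathcal O$ and let $W(t)=\int_0^tw$. Then
$e^{-W}\le Ce^{(\mu-\eta)|t|}$ for some $\eta,C>0$. For $\varphi\in E_0$,
\[
 \exp\Big(-\int_0^t(w+\varphi)\Big)
 =\sum_{n\ge0}\frac{(-1)^n}{n!}\,e^{-W(t)}\Big(\int_0^t\varphi\Big)^n .
\]
The $n$th term comes from an $n$-linear map $E_0^n\to E_{-\mu}$ of norm at most
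$C\sup_t e^{-\eta|t|}|t|^n/n!\le C\eta^{-n}$. So $w\mapsto e^{-W}$ is analytic
from $\mathcal O$ to $E_{-\mu}$. Integration from $0$ is bounded on $E_{-\mu}$
because $\mu>0$. Convolution with $\frac14e^{-2|t|}$ is bounded on $E_{-2\mu}$
because $\mu<1$. This proves smoothness. The two equations follow by
differentiation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Choose a neighborhood $M'$ of $K$ with compact closure in $M$, so that the
inequalities \eqref{mu} hold on $\overline{M'}$. For $q$ near $\overline{M'}$
and any $g\in E_\kappa$ we have $h_q+g\in\mathcal O$. Define
\[
 \Phi(q,\beta,g)=T_q\Big(\rho\,m[h_q+g,\beta]-\tfrac12g^2\Big).
\]
Here $\rho m\in E_{2-2\mu}=E_\sigma$ and $g^2\in E_{2\kappa}\subset E_\sigma$.
By Lemmas \ref{noswirl}(iii), \ref{linear} and \ref{swirl}, $\Phi$ is a smooth
map with values in $E_\kappa$.

Since $m$ is a quadratic form in $\beta$, we have $D_g\Phi(q,0,0)=0$ and
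$\|\Phi(q,\beta,0)\|_\kappa\le C_0|\beta|^2$ for $q\in\overline{M'}$. By
compactness there is $\delta_0>0$ such that $\|D_g\Phi\|\le\frac12$ when
$q\in\overline{M'}$, $|\beta|\le\delta_0$ and $\|g\|_\kappa\le\delta_0$. Take
$0<\delta\le\delta_0$ with $2C_0\delta^2<\delta_0$. For $|\beta|<\delta$, the
map $\Phi(q,\beta,\cdot)$ is a contraction of the ball
$\|g\|_\kappa\le\delta_0$ into itself. Its fixed point $g$ satisfies
$\|g\|_\kappa\le2C_0|\beta|^2$, and is smooth in $(q,\beta)$ by the implicit
function theorem.

Let $\Gamma=\Gamma[h_q+g,\beta]$ and $m=m[h_q+g,\beta]$. By Lemmas \ref{linear}
and \ref{swirl}, \eqref{sys} holds with some constant $\lambda$. Since
$\int_\R|g|\,dt\le C$, formulas \eqref{Gm} give $\|m\|_{-2\mu}\le C|\beta|^2$.
Integrating the first equation of \eqref{sys} over $0<t<1$ shows that $\lambda$
is smooth in $(q,\beta)$ and that $|\lambda|\le C|\beta|^2$. The same equation
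then gives $\|\dot g\|_\kappa\le C|\beta|^2$.

Finally, $g(0)$, $m(0)$ and $\dot m(0)$ are bounded linear functionals of
$g\in E_\kappa$ and $\Gamma^2\in E_{-2\mu}$, so they are smooth in $(q,\beta)$.
Also $\Gamma(0)=\beta_2$ and $\dot\Gamma(0)=\beta_1$. Ordinary differential
equations depend smoothly on initial data and parameters. Applying this first
to $U^{c,\gamma}$ and then to \eqref{sys}, we conclude that the solution is
smooth in $(q,\beta,t)$.
\end{proof}

\begin{rmk}\label{weights}
Let $\mu_K<1$ be the infimum of the admissible $\mu$, and let
$\mu_K<2\epsilon<1$. We may take $\mu<2\epsilon$ and $\kappa\ge2-4\epsilon$.
Then $\rho^{2\epsilon-1}g$, $\rho^{2\epsilon}g'$ and $\rho^\epsilon\Gamma$ tend
to zero uniformly as $\beta\to0$. These are the weights of
\cite[Section 3]{LLY3}. They also give convergence with the logarithmic weights
used in Sections 4 and 5 there.
\end{rmk}

\section{Non-existence results and proof of Theorem \ref{main}}\label{sec4}

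\begin{prop}\label{const}
Let $(U,\Gamma)$ solve \eqref{ode}. Then $\Gamma$ is constant in each of the
following cases:

{\rm(a)} $\Gamma$ is bounded, and $U\le-2$ for all large $t$;

{\rm(b)} $U$ is bounded, and $U\le-3$ for all large $t$.
\end{prop}

\begin{proof}
Write the equations in the form \eqref{sys}, with any $q\in I$. Suppose that
$\Gamma$ is not constant. Then
$\dot\Gamma=\dot\Gamma(0)\exp(-\int_0^t(2x+U))$ never vanishes.

In case (a), $|\dot\Gamma|$ is eventually nondecreasing, which contradicts the
boundedness of $\Gamma$.

In case (b), $2x+U\le-1$ for large $t$. So there is $\eta>0$ with
$\Gamma^2\ge\eta e^{2t}$ for large $t$. The function $n=e^{-2t}m$ then satisfies
\[
 \frac d{dt}\big(e^{4t}\dot n\big)=e^{2t}(\ddot m-4m)=-e^{2t}\Gamma^2
 \le-\eta e^{4t}.
\]
Hence $\dot n\le-\eta/8$ for large $t$, and $\rho m=(1+x)^2n\to-\infty$. As $g$
and $h$ are bounded, \eqref{sys} gives $\dot g\to-\infty$. This is impossible
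for a bounded function $g$.
\end{proof}

The next proposition is not used in the proof of Theorem \ref{main}. It shows
that \eqref{conv} is false on every $I_{k,l}$ for which we have not claimed it.

\begin{prop}\label{sharp}
Let $c\in J$, and let $\gamma=\gamma^-(c)$ or $\gamma=\gamma^+(c)$. Let
$u^\epsilon$, $|\epsilon|<\delta$, be solutions that are smooth in
$(\epsilon,\theta)$, with $u^0=u^{c,\gamma}$ and
$\partial_\epsilon u^\epsilon|_{\epsilon=0}=v^1_{c,\gamma}$. Then
$\liminf_{\epsilon\to0}\|\sin\theta\,u^\epsilon_\phi\|_\infty>0$.
\end{prop}

\begin{proof}
After a reflection and a change of sign of $\epsilon$, we may assume
$\gamma=\gamma^-(c)$. Write $u^\epsilon$ in the form \eqref{sys}. By
hypothesis, $\dot\Gamma(0)=\epsilon+O(\epsilon^2)$, while $\Gamma(0)$ and each
derivative of $g$ at $t=0$, including $g(0)$, are $O(\epsilon^2)$. By
\eqref{sys}, $\lambda$, $m(0)$ and $\dot m(0)$ are $O(\epsilon^2)$ too.

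Let $t\ge0$. From $\ddot m\le4m$ we get
$m\le m(0)\cosh2t+\frac12\dot m(0)\sinh2t$, and so
$\dot g+hg\le C\epsilon^2$. By Lemma \ref{noswirl}(ii), $e^H\le C$ and
$t\le CV(t)$. Therefore
\[
 g\le C\epsilon^2(1+t)e^{-H},\qquad
 \int_0^tg\le C\epsilon^2\,(1+V(t))\,V(t).
\]
Choose $t_\epsilon$ with $V(t_\epsilon)=1/|\epsilon|$. Then $\int_0^tg\le C$ for
$0\le t\le t_\epsilon$, and for small $\epsilon\neq0$
\[
 |\Gamma(t_\epsilon)-\Gamma(0)|\ge e^{-C}\,|\dot\Gamma(0)|\,V(t_\epsilon)
 \ge\tfrac12e^{-C}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $g$ and $\Gamma$ from Theorem \ref{exist}, put $U=U^{c,\gamma}+g$, and
define $(u,p)$ by Theorem \ref{thmB}. This is a smooth family of solutions, and
$\Gamma\not\equiv0$ when $\beta\ne0$. We have
\[
 \sin\theta\,(u_\theta-u^{c,\gamma}_\theta)=g,\qquad
 \sin^2\theta\,(u_r-u^{c,\gamma}_r)=\dot g,
\]
which gives the first line of \eqref{est}. Since $\int_\R|g|\,dt\le C|\beta|^2$,
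formula \eqref{Gm} gives $|\Gamma-\beta_1V-\beta_2|\le C|\beta|^3|V|$, which is
the second line.

If $k\le4$ and $l=1$, then $h_q(-\infty)\le0\le h_q(+\infty)$ by Theorem
\ref{thmC}. We may then take $\mu=\frac13$ and $\kappa=1$. Moreover $V$ is
bounded, by Lemma \ref{noswirl}(i). So \eqref{conv} follows from \eqref{est}.

(ii) By \eqref{range} and reflection, we may assume
$U^{c,\gamma}(+\infty)\le-3$. Let $(U^i,\Gamma^i)$ correspond to $u^i$. Then
$U^i\to U^{c,\gamma}$ and $\Gamma^i\to0$ uniformly, so Proposition
\ref{const}(a) applies for large $i$. Under the alternative hypothesis we may
assume $U^{c,\gamma}(+\infty)<-3$, and Proposition \ref{const}(b) applies for
large $i$. In both cases $\Gamma^i$ is a constant $C_i$, and
$C_i=\Gamma^i(0)\to0$.

By \eqref{ode}, $F[U^i]$ is now a polynomial in $x$ of degree at most two. So it
equals $P_{c^i}$ for some $c^i\in\R^3$. By Theorem \ref{thmC},
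$U^i=U^{c^i,\gamma^i}$ with $\gamma^i=U^i(0)\to\gamma$. Finally, the uniform
convergence of $U^i$ gives $P_{c^i}=F[U^i]\to F[U^{c,\gamma}]=P_c$ in the sense
of distributions, and hence $c^i\to c$.
\end{proof}

\end{document}
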